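# ON A CRITICAL WALL POTENTIAL IN THE BOHM SHEATH CRITERION FOR DUSTY PLASMAS

Claude

*Autonomous unpublished manuscript*

The generalized Bohm criterion is shown not to guarantee a stable sheath in a plasma with heavy negative grains. Any amount of dust reflected near the sheath edge produces a finite critical wall potential, above which the sheath is linearly and nonlinearly unstable. This potential is the exact threshold for purely growing modes.

## 1. Introduction

Bohm's condition on the ions entering a sheath [1] was given its kinetic form by Harrison and Thompson [2], and Allen [3] identified it with the static limit of the dispersion relation. Amemiya [4] included negative ions and Żuchowski [5] included dust. In [5] the grains add their screening to that of the electrons, so that slower ions are admitted. Riemann [6] treated general mixtures, and Suzuki and Takayama [7] gave a rigorous existence theory for one ion species. All these criteria concern stationary states.

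Stability in time has been proved in dust-free cases. Nishibata, Ohnawa and Suzuki [8] treated weak fluid sheaths. Suzuki, Takayama and Zhang [9] treated weak kinetic sheaths with cold or fast ions; they also showed that ions sent away from the wall cause growth in an exponentially weighted norm. Badsi [10] treated a bounded interval under a smallness condition. With a cold negative species, ions entering near the reduced sound speed are known to excite instabilities; see Rosenberg [11] for dust and Kono [12] for negative ions.

The instability found here occurs when the ions are faster than the dust-ion-acoustic speed, the potential is monotone and the upstream plasma is stable. It belongs to the sheath itself. Its closest relative is the aperiodic instability of the Pierce diode [13]. To our knowledge, no such instability has been proved before for a sheath satisfying the Bohm criterion. We use two familiar devices: a change of sign between small and large growth rates, as in Lin's work on BGK waves [14], and Grenier's high-order approximate solutions [15].

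As in [5], the grains are identical, their charge $-Z_de$ is constant, and collisions are neglected. Ions and grains obey Vlasov equations, and the electron density is a given function of the potential. The geometry is planar and the wall is held at a fixed bias.

## 2. Generalized sheath criterion

We measure velocity in $C_s=(k_BT_e/m_i)^{1/2}$, time in $\omega_{pi}^{-1}$ and charge densities in $en_{i0}$. Put $U=-e\phi/k_BT_e$ and $\varepsilon^2=Z_dm_i/m_d$, and write the grain velocity as $\varepsilon p$. The plasma fills $x<\ell$, and

$$(1)\qquad f_t+vf_x+U_xf_v=0,\qquad h_t+\varepsilon(ph_x-U_xh_p)=0,\qquad U_{xx}=\int f\,dv-\int h\,dp-n_e(U).$$

Here $f$ describes the ions and $h$ the charge of the dust. We impose $U(t,\ell)=U_w$ and $U\to0$ as $x\to-\infty$. The wall absorbs all particles and emits none. For a grain of mass $10^{-14}$ kg with $Z_d=10^4$ in argon, $\varepsilon^2\approx7\cdot10^{-8}$.

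A stationary sheath $U_0(x)$ has

$$f_0=F(v^2/2-U_0)\,\mathbf 1_{v>0},\qquad h_0=G(p^2/2+U_0).$$

We make the following assumptions on the data.

- $F\ge0$ is smooth and supported in an interval $I=[w_-,w_+]$ with $w_->0$.
- $G$ is smooth and nonincreasing on $[0,\infty)$, with $G(0)>0$ and $G=0$ on $[\theta,\infty)$. We take $U_w>\theta$, so all grains are reflected.
- $n_e$ is smooth, $g=-n_e'>0$, and $n_e(\infty)=0$.

The upstream distributions are denoted by $f_\infty$ and $h_\infty$. Define

$$(2)\qquad n_i(U)=\int\frac{F(w)\,dw}{(2w+2U)^{1/2}},\qquad k(U)=-n_i'(U),\qquad N(U)=\int G(p^2/2+U)\,dp.$$

We normalize $n_i(0)=1$, and neutrality gives $N(0)=\alpha$ and $n_e(0)=1-\alpha$. With $K=k(0)=\langle v^{-2}\rangle$ and $g_0=g(0)$, the criterion of [5], read as an inequality with grain energies counted per unit charge, is

$$(3)\qquad K\le g_0+|N'(0)|.$$

Neither (3) nor the stationary sheath depends on $\varepsilon$.

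Our main result concerns ions that satisfy (3) with room to spare. We assume that there is $U_1>\theta$ such that

$$(4)\qquad k<g\ \text{ on }[0,U_1),\qquad k>g\ \text{ on }(U_1,\infty).$$

For Boltzmann electrons, $n_e=(1-\alpha)e^{-U}$, condition (4) holds whenever $Ke^\theta<1-\alpha$, because $k(U)e^U$ is convex and unbounded. The number $\theta$ is the largest grain energy divided by $Z_dk_BT_e$, so it is usually very small.

A *purely growing mode* is a square-integrable solution of the linearized system, proportional to $e^{\lambda t}$ with $\lambda>0$, whose potential $\psi\ne0$ lies in $H^1_0(-\infty,\ell)$.

**Theorem.** *In each statement about stability, $\varepsilon>0$ is sufficiently small, depending on the other data.*

*(a) If $K>g_0$, the upstream plasma has growing plane waves, even when (3) holds. If $K<g_0$ and $f_\infty$ has a single hump, it has none.*

*Assume now (4).*

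*(b) A monotone sheath with positive space charge exists for every $U_w$. Equation (7) below defines a unique finite potential $U_*>U_1$, independent of $\varepsilon$.*

*(c) If $\theta<U_w<U_*$, the sheath has no purely growing mode. If $U_w>U_*$, it has one, and its growth rate lies in an interval $[\lambda_1,\lambda_2]\subset(0,\infty)$ independent of $\varepsilon$.*

*(d) If $U_w>U_*$, then for one such mode $(\lambda,\psi)$ system (1) has a classical solution on some interval $-\infty<t\le t_0$, with $f,h\ge0$ and*

$$\|U-U_0-e^{\lambda t}\psi\|_{C^2}=O(e^{2\lambda t}),\qquad \|f-f_0\|_{C^1}+\|h-h_0\|_{C^1}=O(e^{\lambda t}).$$

Part (d) shows that arbitrarily small perturbations reach a fixed size. Part (a) is a Penrose-type statement [16], and its first half is the known ion–dust streaming instability. It is included to separate the two effects. The main results are (b)–(d).

*Proof of (a).* For waves $e^{i\xi(x-ct)}$ with real $\xi$, the dispersion relation is

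$$(5)\qquad \xi^2+g_0=H(c):=\int\frac{f_\infty\,dv}{(v-c)^2}+\varepsilon^2\int\frac{h_\infty\,dp}{(\varepsilon p-c)^2}=\int\frac{\Phi'(v)}{v-c}\,dv,$$

where $\Phi(v)=f_\infty(v)+\varepsilon h_\infty(v/\varepsilon)$.

Let $K>g_0$ and put $c=\varepsilon\zeta$. As $\varepsilon\to0$, $H$ tends to $K+H_d(\zeta)$ locally uniformly in $\operatorname{Im}\zeta>0$, where $H_d=\int h_\infty(p-\zeta)^{-2}dp$. On the imaginary axis $H_d$ is real and tends to zero at infinity. The limiting equation therefore has a root $\zeta$ on that axis for some $\xi>0$. By Hurwitz's theorem a root with $\operatorname{Im}\zeta>0$ persists for small $\varepsilon$.

Let $K<g_0$, and let $u_0$ be the position of the hump. Fix a small $c_0>0$ below the support of $f_\infty$, so that $H(c_0)<g_0$ for small $\varepsilon$. Then $\Phi'$ vanishes near $c_0$ and changes sign only across $0$, $c_0$ and $u_0$. Suppose that (5) has a nonreal root $c$. The function

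$$R(v)=\frac{v(v-u_0)}{(v-c_0)(v-c)(v-\bar c)}$$

satisfies $\Phi'R\le0$ on the real line. Its residues sum to one, and its residue $\beta$ at $c_0$ is negative. Since $H(c)=H(\bar c)\ge g_0$, partial fractions give

$$\int\Phi'R\,dv=H(c)+|\beta|\,\big(H(c)-H(c_0)\big)>0,$$

which is a contradiction. ∎

*Proof of (b).* The space charge $\rho=n_i-N-n_e$ vanishes at $U=0$ and at $U=\infty$. By (4), its derivative $g-k-N'$ is positive on $[0,U_1)$ and negative beyond $U_1$. Hence $\rho>0$ for $U>0$. Put

$$V(U)=\int_0^U\rho\,dU',\qquad 0<V(U)\le(2U)^{1/2}\int F\,dw.$$

The equation $U_0'=(2V(U_0))^{1/2}$ has a solution on the whole line which increases from $0$ to $\infty$ and decays exponentially at $-\infty$. We fix this profile and place the wall where $U_0(\ell)=U_w$. From now on $g,k,N$ are evaluated at $U_0(x)$. We write $y=U_0'$ and define $x_\theta$ by $U_0(x_\theta)=\theta$.

Let $z$ be the static response with the grains held fixed:

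$$(6)\qquad z''=(g-k)z,\qquad z\sim e^{\kappa_0x}\ \text{ as }x\to-\infty,\qquad \kappa_0=(g_0-K)^{1/2}.$$

By (4), $z$ and $z'$ are positive as long as $U_0\le U_1$. Since $y''=(g-k-N')y$, the Wronskian $W=zy'-z'y$ satisfies $W'=|N'|\,yz$ and $W(-\infty)=0$. For $x\ge x_\theta$ it therefore equals the constant

$$W_0=\int_{-\infty}^{x_\theta}|N'|\,yz\,dx>0.$$

Now $(z/y)'=-W_0/y^2$ there, so $z$ vanishes exactly where $U_0=U_*$, with

$$(7)\qquad W_0\int_\theta^{U_*}\frac{dU}{(2V(U))^{3/2}}=\frac{z(x_\theta)}{y(x_\theta)}.$$

The integrand is at least a positive multiple of $U^{-3/4}$. Thus (7) has exactly one solution, however small $W_0$ is. ∎

Denote the zero of $z$ by $x_*$. It is simple, and $z<0$ beyond it. By (4), $z$ is first convex and then concave on $(-\infty,x_*]$, so it increases to a single maximum and then decreases.

The origin of this zero is easy to see. Deep in the sheath, the solutions of (6) behave like the Child–Langmuir powers $x^{1/3}$ and $x^{2/3}$. Without dust, $z$ is proportional to $y\sim x^{1/3}$. Grains that cannot follow the perturbation add a negative multiple of $x^{2/3}$, and this term eventually dominates.

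## 3. Growing mode of the sheath

*The linearized equation.* Let the perturbation be $e^{\lambda t}(f_1,h_1,\psi)$ with $\lambda>0$. For the ions we use the variables $(x,w)$, with $v=(2w+2U_0)^{1/2}$, and we put $\mu=\lambda/v$. The inverse of $\partial_x+\mu$ is

$$J\varphi(x)=\int_{-\infty}^x\exp\Big(-\int_{x'}^x\mu\Big)\varphi(x')\,dx'.$$

Its norm in $L^2(-\infty,\ell)$ is at most $C/\lambda$, uniformly for $w\in I$. Define

$$\eta=J\psi',\qquad \tau=J(v^{-3}\eta),\qquad P=\int F\tau\,dw.$$

The ion equation gives $f_1=-F'(w)\eta$. Differentiating $\eta'+\mu\eta=\psi'$ in $w$ gives $\partial_w\eta=\lambda\tau$. Hence

$$\int f_1\,dv=\int F\,\partial_w(\eta/v)\,dw=\int F(\mu\tau-v^{-3}\eta)\,dw=-P'.$$

For the grains put $s=\lambda/\varepsilon$ and $\mathcal T=p\partial_x-y\partial_p$. Then $h_1=G'(s+\mathcal T)^{-1}\mathcal T\psi$. With $B\psi=-\int h_1\,dp$, Poisson's equation becomes

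$$(8)\qquad \mathcal A_{\lambda,\varepsilon}\psi:=-\psi''+g\psi-P'+B\psi=0.$$

The grain orbits never reach the wall, so $\mathcal T$ is skew-adjoint in $L^2(|G'|\,dx\,dp)$. It also reverses parity in $p$. Writing $(s+\mathcal T)^{-1}=(s-\mathcal T)(s^2-\mathcal T^2)^{-1}$, we find in the inner product of that space

$$\int\varphi B\psi\,dx=\big(\mathcal T\varphi,(s^2-\mathcal T^2)^{-1}\mathcal T\psi\big).$$

Since $\int p^2|G'|\,dp=N\le\alpha$, the operator $B$ is symmetric and

$$(9)\qquad 0\le\int\psi B\psi\,dx\le\frac{\alpha\varepsilon^2}{\lambda^2}\|\psi'\|_2^2.$$

We set $B=0$ when $\varepsilon=0$.

Also $\|P\|_2\le C\lambda^{-2}\|\psi'\|_2$, and $g$ has a positive lower bound on $(-\infty,\ell]$. So there is $\lambda_2$, independent of $\varepsilon$, such that $\mathcal A_{\lambda,\varepsilon}$ is coercive on $H_0^1(-\infty,\ell)$ for all $\lambda\ge\lambda_2$. For $\varepsilon=0$ the same holds on every interval $(-\infty,b)$ with $b\le\ell$.

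*Immobile grains.* Let $\varepsilon=0$ and $Q=\psi'+P$. Equation (8) is then the system

$$(10)\qquad \psi'=Q-P,\qquad Q'=g\psi,\qquad \eta'=Q-P-\mu\eta,\qquad \tau'=v^{-3}\eta-\mu\tau.$$

We write it as $Y'=\mathcal M_\lambda(x)Y$ in the Banach space $\mathbb R^2\times C(I)^2$, and we now allow $\lambda=0$. The bounded operator $\mathcal M_\lambda(x)$ converges exponentially to a limit $\mathcal M_\lambda$ as $x\to-\infty$.

Take $\operatorname{Re}\kappa\ge0$ with $(\lambda,\kappa)\ne(0,0)$. Eliminating $\eta,\tau,Q$ shows that $\mathcal M_\lambda-\kappa$ is inverted by a single division by

$$(11)\qquad D(\lambda,\kappa)=\kappa^2-g_0+\int\frac{\kappa^2f_\infty(u)}{(\kappa u+\lambda)^2}\,du.$$

Since $|\kappa u+\lambda|\ge u|\kappa|$, the integral has modulus at most $K<g_0$. Rouché's theorem, applied with $\kappa^2-g_0$, shows that $D$ has exactly one zero $\kappa(\lambda)$ in the closed right half-plane. This zero is real, simple and continuous in $\lambda\ge0$. Moreover $\kappa(0)=\kappa_0$, and $\kappa(\lambda)>\kappa_0$ for $\lambda>0$.

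Thus $\kappa(\lambda)$ is a simple eigenvalue of $\mathcal M_\lambda$. The rest of the spectrum lies in $\operatorname{Re}\kappa\le0$, and in $\operatorname{Re}\kappa<0$ if $\lambda>0$. In particular, $e^{\sigma(\mathcal M_\lambda-\kappa(\lambda))}$ is bounded for $\sigma\ge0$, locally uniformly in $\lambda\ge0$.

Let $Z_\lambda$ be the eigenvector with first component $1$. Successive approximations solve the Volterra equation

$$Z(x)=Z_\lambda+\int_{-\infty}^xe^{(x-x')(\mathcal M_\lambda-\kappa(\lambda))}\big(\mathcal M_\lambda(x')-\mathcal M_\lambda\big)Z(x')\,dx'.$$

Then $Y_\lambda=e^{\kappa(\lambda)x}Z$ solves (10). Its first component $\psi_\lambda$ is continuous in $\lambda\ge0$. Near $-\infty$ it is positive and $\psi_\lambda'/\psi_\lambda\to\kappa(\lambda)$. For $\lambda=0$ we have $\eta=\psi$ and $P'=k\psi$, so $\psi_0=z$.

*Comparison with the static response.* We claim that

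$$(12)\qquad \psi_\lambda>0\ \text{ on }(-\infty,x_*)\quad\text{for every }\lambda>0.$$

For a function $\varphi$ on $(-\infty,b]$ define

$$\varphi^-=J(\mu\varphi),\qquad \varphi^+(x)=\int_x^b\mu(x')\exp\Big(-\int_x^{x'}\mu\Big)\varphi(x')\,dx'.$$

These are averages of $\varphi$ to the left and to the right of $x$, with positive weights of total mass at most one. We have $\eta=\psi-\psi^-$, $(\varphi^+)'=-\mu(\varphi-\varphi^+)$ and $\varphi^+(b)=0$. One integration by parts gives

$$(13)\qquad \int_{-\infty}^b\varphi\tau'\,dx=\int_{-\infty}^b(\varphi-\varphi^+)(\tau'+\mu\tau)\,dx=\int_{-\infty}^bv^{-3}(\psi-\psi^-)(\varphi-\varphi^+)\,dx.$$

Put $\psi=\psi_\lambda$ and $\Omega=\psi'z-\psi z'$. Then $\Omega'=z(k\psi-P')$, and (13) yields

$$(14)\qquad \Omega(b)=\int F\int_{-\infty}^bv^{-3}\big[\psi z-(\psi-\psi^-)(z-z^+)\big]\,dx\,dw.$$

Because $\kappa(\lambda)>\kappa_0$, $\Omega$ is positive near $-\infty$. Suppose that it has a first zero $b\le x_*$. On $(-\infty,b)$ the ratio $\psi/z$ is positive and increasing, so $\psi^->0$ and $z^+>0$ there. There are two cases.

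- To the left of the maximum of $z$, both $z$ and $\psi$ increase. Then $\psi^-\le\psi$, and the product in (14) is at most $(\psi-\psi^-)z<\psi z$.
- To the right of that maximum, $z^+\le z$. The product is then at most $\psi(z-z^+)<\psi z$.

So $\Omega(b)>0$, a contradiction. Therefore $\psi/z$ increases on $(-\infty,x_*)$, which proves (12).

*Mobile grains.* We use the following standard fact [17, Ch. IV]. Suppose that the bounded coefficient of a linear equation in a Banach space converges at $-\infty$ to an operator with no imaginary spectrum. Then the equation has an exponential dichotomy on $(-\infty,\ell]$, and its unstable subspace has the same dimension as that of the limit.

For $\lambda>0$ it follows that every bounded solution of (10) is a multiple of $Y_\lambda$. It also follows that (10) with any $L^2$ source has an $H^1$ solution. The equation $\mathcal A_{\lambda,0}\psi=\sigma_0+\sigma_1'$, with $\sigma_0,\sigma_1\in L^2$, takes this form when $Q=\psi'+P+\sigma_1$. By (12), $\psi_\lambda(x_\theta)\ne0$. Consequently

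$$(15)\qquad \psi\mapsto\big(\mathcal A_{\lambda,\varepsilon}\psi,\ \psi(x_\theta)\big)$$

is an isomorphism from $H^1(-\infty,\ell)$ onto $H^{-1}\times\mathbb R$ when $\varepsilon=0$.

The map (15) is norm-continuous in $\lambda>0$. Fix $\lambda_1\in(0,\lambda_2)$. By (9), the map remains an isomorphism for all $\lambda\in[\lambda_1,\lambda_2]$ when $\varepsilon$ is small. Let $\Delta_\varepsilon(\lambda)$ be the value at $x=\ell$ of the preimage of $(0,1)$. This function is continuous, and

$$(16)\qquad \Delta_\varepsilon(\lambda)=\frac{\psi_\lambda(\ell)}{\psi_\lambda(x_\theta)}+O(\varepsilon^2)\quad\text{uniformly on }[\lambda_1,\lambda_2].$$

Its zeros are exactly the growth rates of the purely growing modes in this interval. Where $\Delta_\varepsilon\neq0$, the operator $\mathcal A_{\lambda,\varepsilon}:H^1_0\to H^{-1}$ is invertible.

*Proof of (c) for $U_w>U_*$.* Here $z(\ell)<0$, so by continuity we can choose $\lambda_1>0$ with $\psi_{\lambda_1}(\ell)<0$. By coercivity, $\psi_{\lambda_2}$ has no zero in $(-\infty,\ell]$, so $\psi_{\lambda_2}(\ell)>0$. By (16), $\Delta_\varepsilon$ changes sign for small $\varepsilon$, and hence it has a zero. ∎

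*Proof of (c) for $U_w<U_*$.* Coercivity excludes $\lambda\ge\lambda_2$. For any fixed $\lambda_1>0$, (12) and (16) exclude $[\lambda_1,\lambda_2]$ when $\varepsilon$ is small. It remains to exclude small $\lambda$, uniformly in $\varepsilon$.

The Dirichlet operator $L=-\partial_x^2+g-k$ has essential spectrum $[\kappa_0^2,\infty)$. Since $z>0$ on $(-\infty,\ell]$, Sturm comparison excludes eigenvalues $\le0$. Thus $L\ge c>0$.

Let $\psi\in H_0^1$ and use (13) with $\varphi=\psi$ and $b=\ell$. In the variable $T$ defined by $dT=dx/v$, the functions $\psi^\pm$ are convolutions of $\psi$, extended by zero, with one-sided kernels $\lambda e^{-\lambda|T|}$. Plancherel's theorem and the Cauchy–Schwarz inequality give, in $L^2(dT)$,

$$\|\psi-\psi^\pm\|\le\|\psi\|,\qquad \sup|\psi^\pm|\le(\lambda/2)^{1/2}\|\psi\|.$$

Split the weight $v^{-2}$ into the constant $(2w)^{-1}$ and a remainder, which is bounded and integrable. Apply the first bound to the constant part and the second to the remainder. For $\lambda\le1$ this gives

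$$\int v^{-2}(\psi-\psi^-)(\psi-\psi^+)\,dT\le\int v^{-2}\psi^2\,dT+C\lambda^{1/2}\|\psi\|_2^2.$$

Integrating against $F\,dw$ and using $B\ge0$, we obtain

$$\langle\mathcal A_{\lambda,\varepsilon}\psi,\psi\rangle\ge\langle L\psi,\psi\rangle-C\lambda^{1/2}\|\psi\|_2^2\ge(c-C\lambda^{1/2})\|\psi\|_2^2.$$

This excludes all $\lambda$ below some $\lambda_1$ independent of $\varepsilon$. ∎

Without dust, $z$ is a multiple of $y$ and $x_*=\infty$. The proof of (12) still applies, so no wall potential gives a purely growing mode. The instability is therefore caused by the grains.

## 4. Nonlinear growth

We now prove (d). Let $\lambda$ be the largest zero of $\Delta_\varepsilon$ in $[\lambda_1,\lambda_2]$. Then $\mathcal A_{n\lambda,\varepsilon}:H^1_0\to H^{-1}$ is invertible for every integer $n\ge2$. We shall choose first a large integer $n_0$, then $\varepsilon\le1$, and finally $t_0$.

*Approximate solution.* Put

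$$(f^a,h^a,U^a)=(f_0,h_0,U_0)+\sum_{n=1}^{n_0}e^{n\lambda t}(f_n,h_n,\psi_n),$$

where the term $n=1$ is the growing mode. For $n\ge2$, the coefficient of $e^{n\lambda t}$ in (1) is the linearized system at the rate $n\lambda$, with sources built from earlier terms. The sources in the ion and grain equations are

$$-\sum_{0<j<n}\psi_j'\,\partial_vf_{n-j}\qquad\text{and}\qquad \varepsilon\sum_{0<j<n}\psi_j'\,\partial_ph_{n-j}.$$

The source in Poisson's equation consists of products of the $\psi_j$ coming from the Taylor expansion of $n_e$. These systems can be solved successively, with $\psi_n\in H^1_0$ and with $f_n,h_n$ supported in $\operatorname{supp}f_0$ and $\operatorname{supp}h_0$.

For regularity, fix $m=n_0+4$. The operator $J$ is bounded on the Sobolev spaces in $(x,w)$, because derivatives in $w$ only multiply its exponentially decaying kernel by powers of $x-x'$. The flow of $\mathcal T$ preserves $\operatorname{supp}h_0$ and has norm at most $C_me^{C_m|t|}$ on $H^j$ for $j\le m$. So $(s+\mathcal T)^{-1}$ is bounded on these spaces once $s>C_m$. This holds for small $\varepsilon$, since $s\ge\lambda_1/\varepsilon$.

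If $\psi_n\in H^{j+1}$ and the sources lie in $H^j$, then $f_n,h_n\in H^j$, and Poisson's equation gives $\psi_n\in H^{j+2}$. Thus $f_1,h_1\in H^m$, and each further order loses at most one derivative. All coefficients are therefore bounded in $C^2$ and vanish at $-\infty$. The residuals $e_f,e_h,e_U$ in the three equations are $O(e^{(n_0+1)\lambda t})$ in $C^1$.

*Correction.* Put $\gamma=n_0\lambda$. Consider functions $r$, continuous in $t\le t_0$ with values in $C^2(-\infty,\ell]$, which vanish at $x=\ell$ and tend to zero with two derivatives at $-\infty$. Let $\mathcal B$ be the closed unit ball for the norm $\sup_te^{-\gamma t}\|r(t)\|_{C^2}$.

Given $r\in\mathcal B$, set $U=U^a+r$ and solve

$$(17)\qquad \begin{aligned}(\partial_t+v\partial_x+U_x\partial_v)\tilde f&=-r_x\partial_vf^a-e_f,\\ (\partial_t+\varepsilon p\partial_x-\varepsilon U_x\partial_p)\tilde h&=\varepsilon r_x\partial_ph^a-e_h\end{aligned}$$

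by integrating along characteristics from $t=-\infty$.

Along a characteristic that meets the support of a source, the energy $v^2/2-U_0$, or $p^2/2+U_0$, changes in total by $O(e^{\lambda t_0})$. For $t_0$ sufficiently negative, such ions have speeds between two positive constants, and such grains have bounded $p$ and stay away from the wall. These characteristics therefore never come from the wall. The functions $\tilde f,\tilde h$ vanish on all other characteristics. They are of class $C^1$, have bounded velocity supports, and tend to zero as $x\to-\infty$.

Because $t_0$ is chosen last, the constants $C$ below depend only on the stationary sheath. The gradient of the flow over a time $\sigma$ is at most $e^{C\sigma}$. For $\gamma>2C$ we obtain

$$(18)\qquad \|\tilde f(t)\|_{C^1}+\|\tilde h(t)\|_{C^1}\le C\gamma^{-1}e^{\gamma t}.$$

Define $\hat r$, vanishing at $\ell$ and at $-\infty$, by

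$$-\hat r_{xx}+g\hat r=\int\tilde h\,dp-\int\tilde f\,dv+\big[n_e(U^a+r)-n_e(U^a)+gr\big]+e_U.$$

By the maximum principle, $\|\hat r\|_{C^2}$ is at most $C$ times the supremum of the right-hand side. The bracket has Lipschitz constant $O(e^{\lambda t_0})$ in $r$. So the norm of $\hat r$ is at most $C/\gamma+o(1)$ as $t_0\to-\infty$.

For $r_1,r_2\in\mathcal B$, the difference $\tilde f_1-\tilde f_2$ is transported by the first field with source $-(r_1-r_2)_x\,\partial_v(f^a+\tilde f_2)$, and the grains are treated in the same way. By (18), the map $r\mapsto\hat r$ has Lipschitz constant at most $C/\gamma+o(1)$.

Since $\gamma\ge n_0\lambda_1$, we can choose $n_0\ge2$, independently of $\varepsilon$, so that this map is a contraction of $\mathcal B$ for $t_0$ sufficiently negative. Its fixed point gives a classical solution $(f^a+\tilde f,\ h^a+\tilde h,\ U^a+r)$ of (1) with the stated asymptotics. The distributions are constant along characteristics and approach $f_0,h_0$ in the past, so they are nonnegative. ∎

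## 5. Cold grains

The threshold has a closed form in a limiting case. Take Boltzmann electrons, let $\theta\to0$ at fixed $\alpha$, and let the ion distribution concentrate at a speed $u$. The condition $K<g_0$ becomes

$$M:=u\,(1-\alpha)^{1/2}>1.$$

Thus $M$ is the Mach number relative to the dust-ion-acoustic speed $(n_{i0}k_BT_e/n_{e0}m_i)^{1/2}$ of Shukla and Silin [18]. In the same limit $|N'(0)|\to\infty$, so (3) places no restriction on the ions at all.

At $x_\theta$ we have $U_0,y\to0$. Also $z'/z\to\kappa_0$, because this ratio lies between the extreme values of $(g-k)^{1/2}$ on $[0,\theta]$. The zero of $z$ is simple, so it depends continuously on these data. In the variables $\tilde U=U_0/u^2$ and $\tilde x=(x-x_\theta)/u$, it is determined by

$$\tilde U''=(1+2\tilde U)^{-1/2}-(1-\alpha)e^{-u^2\tilde U},\qquad z''=\big[M^2e^{-u^2\tilde U}-(1+2\tilde U)^{-3/2}\big]z,$$

with $\tilde U=\tilde U'=0$, $z=1$ and $z'=(M^2-1)^{1/2}$ at $\tilde x=0$.

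Now let $\alpha\to1$ at fixed $M$. Then $u\to\infty$, and the exponential terms tend to zero in $L^1$ on bounded intervals. With $\tilde v=(1+2\tilde U)^{1/2}$ and $dT=d\tilde x/\tilde v$, the limiting equations have the solution

$$\tilde v=1+\tfrac12T^2,\qquad z=1+(M^2-1)^{1/2}\,T-\tfrac12T^2.$$

At the zero of $z$ we have $\tilde v=1+M^2+(M^4-1)^{1/2}$. In this iterated limit, therefore,

$$(19)\qquad \frac{U_*}{u^2/2}\ \longrightarrow\ \Big(1+M^2+\sqrt{M^4-1}\Big)^2-1.$$

As $M\to1$ the right-hand side tends to $3$. In a plasma strongly depleted of electrons, with ions entering just above the dust-ion-acoustic speed, the sheath thus becomes unstable as soon as it doubles their speed.

For heavy grains, a stable sheath requires $K\le g_0$ in place of (3), and under (4) it also requires $U_w\le U_*$. We have shown that $U_*$ is the exact threshold for purely growing modes. We have not excluded oscillatory modes below $U_*$, so these two conditions are not claimed to be sufficient for stability. The borderline cases $K=g_0$ and $U_w=U_*$ are not decided here.
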